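# Azimuthal Instability of High-Charge Bright Vortices in the Cubic-Quintic Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study single-ring vortex solitons of the two-dimensional cubic-quintic nonlinear Schrödinger equation, which exist at frequencies $0<\Omega<3/16$. For large topological charge $m$, we derive an explicit quartic dispersion relation for the low azimuthal harmonics and prove that it holds uniformly in the frequency. It implies that every such vortex is linearly and orbitally unstable throughout the band $0<\Omega\le 3/16-(45/256+\varepsilon)/m^2$. Thus no stability window exists at lower frequencies. At fixed $\Omega$, we also find the limits of the largest growth rate and of the fastest growing harmonic. The known variational radius turns out to be asymptotically exact, while the frozen-profile growth rate is a strict lower bound for the limiting one.

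## I. Introduction

The cubic-quintic nonlinear Schrödinger (CQNLS) equation,
$$i\Psi_t+\nabla^2\Psi+|\Psi|^2\Psi-|\Psi|^4\Psi=0,\tag{1}$$
describes light beams in media where self-focusing gives way to defocusing at high intensity. In two dimensions it has vortex solitons $\Psi=f(r)e^{i(m\theta+\Omega t)}$ for each charge $m\ge1$ and each $\Omega\in(0,3/16)$ [1]. Some of them are robust, while others break into fragments.

Stable vortices were first seen in simulations [2], and then in numerical solutions of the linearized problem [3]. Pego and Warchall [4] used Evans functions to compute stability windows $\Omega_{\rm st}(m)<\Omega<3/16$ for $m\le5$. They observed widths roughly proportional to $m^{-2}$, and formally located the two edges of a flat-top ring. Davydova and Yakimenko [5] attributed the stabilization to surface tension, and found numerically that the second harmonic has the widest instability range. The hydrodynamic counterpart of a flat-top vortex is the swirling capillary annulus studied by Crowdy [6].

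Caplan, Carretero-González, Kevrekidis and Malomed [7] combined a variational radial profile with an azimuthal equation in which that profile is frozen. They obtained growth rates in closed form, and predicted stability for all $m$ at $\Omega>0.1443$. Their own simulations disagreed with this border and favored Ref. [4].

The closest rigorous work is by Mizumachi [8]. For pure power nonlinearities, he proved that vortices of large charge are unstable by comparing the ring with a line soliton. In that model the frequency can be scaled out. In Eq. (1), the comparison degenerates as $\Omega\to3/16$, because the ring widens and the transverse instability of the line soliton fades away.

The objective of this work is a theory that covers narrow and flat-top rings together. The main result is that, for every $\varepsilon>0$ and all sufficiently large $m$, each single-ring vortex with
$$0<\Omega\le\frac3{16}-\frac{45/256+\varepsilon}{m^2}\tag{2}$$
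is unstable. The required size of $m$ does not depend on $\Omega$.

Section II describes the profiles. Section III derives the dispersion relation and proves the instability in the band (2). Section IV treats harmonics of order $m$. Section V compares the results with earlier predictions, and Sec. VI concludes.

## II. Profiles of Steady-State Vortices

We write
$$\delta=\tfrac3{16}-\Omega,\qquad \rho=f^2,\qquad V(r)=\Omega+m^2/r^2 .$$
The profile satisfies
$$f''+f'/r=(V-\rho+\rho^2)f.\tag{3}$$
A *ring profile* is a positive solution, regular at $r=0$ and decaying at infinity, that is nondecreasing on $(0,R]$ and nonincreasing on $[R,\infty)$ for some $R$. Our results apply to every ring profile, so uniqueness is not needed. The symbols $\lesssim$, $\asymp$ and $c>0$ involve constants independent of $m$, and $\sim$ means that a ratio tends to 1.

### A. The line soliton and the kink

For $0<\Omega^*<3/16$, the equation $p''=\Omega^*p-p^3+p^5$ has the soliton
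$$p^2(x)=\frac{4\Omega^*}{1+\sqrt{1-16\Omega^*/3}\,\cosh(2\sqrt{\Omega^*}x)} .$$
Its integrals are
$$N=\int p^2dx=\sqrt3\,\operatorname{artanh}\sqrt{16\Omega^*/3},\qquad T=\int p'^2dx=\tfrac38\sqrt{\Omega^*}-\tfrac12\left(\tfrac3{16}-\Omega^*\right)N .$$
Their derivatives in $\Omega^*$ obey $N'>0$ and $T'=N/2$. Define
$$G(\Omega^*)=\Omega^*-\frac TN,\qquad \Gamma=\frac{N^2}{2TN'} .$$
The function $G$ is the one obtained variationally in Ref. [7]. It maps $(0,3/16)$ onto itself, with $G'=(1+1/\Gamma)/2>1/2$. Given $\Omega$, we set
$$\Omega^*=G^{-1}(\Omega),\qquad \mu=\Omega^*-\Omega=T/N .$$
The explicit formulas give $\Gamma\to3$ as $\Omega\to0$. As $\delta\to0$, they give $\Gamma\to0$ and $\mu\sim\delta$.

Let $L_+=-\partial_x^2+\Omega^*-3p^2+5p^4$ and $L_-=-\partial_x^2+\Omega^*-p^2+p^4$. The operator $L_+$ has one negative eigenvalue and kernel spanned by $p'$, while $L_-\ge0$ and $L_-p=0$. Since $N'>0$, $L_+$ is positive definite on $\{p,p'\}^\perp$, and $p$ has no unstable one-dimensional modes [9]. The same is true without the quintic term.

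At frequency $3/16$ there is a kink $K$, with $K^2=\frac34(1+e^{-\sqrt3x/2})^{-1}$. It satisfies
$$K'^2=W(K^2),\qquad W(\rho)=\tfrac13\rho\left(\rho-\tfrac34\right)^2,\qquad \int K'^2dx=\tfrac38s,\qquad s\equiv\tfrac{\sqrt3}8 .$$
Since $K'>0$, its operator $L_+$ is nonnegative, and positive definite on $\{K'\}^\perp$.

### B. Existence of ring profiles

With $\mathcal L_+=-\partial_r^2-r^{-1}\partial_r+V-3\rho+5\rho^2$, differentiation of Eq. (3) gives
$$(\mathcal L_++r^{-2})f'=2m^2f/r^3.\tag{4}$$

**Lemma 1.** *A ring profile exists for every $m\ge1$ and $\Omega\in(0,3/16)$.*

*Proof.* Following the scheme of Ref. [10], minimize $J=\int(f'^2+m^2\rho/r^2)\,r\,dr$ over nonzero $f$ with $\int(\delta\rho-W)\,r\,dr\ge0$. A wide plateau at $\rho=3/4$ is admissible. By dilation we may normalize $\int\rho\,r\,dr=1$.

Then $\rho\le\min(J/m,\,2\sqrt J/r)$, so a minimizing sequence has a subsequence converging in $L^4$ and $L^6$. The constraint reads $\int(\rho^2/2-\rho^3/3)\,r\,dr\ge\Omega$. Hence the limit is nonzero, admissible and minimizing, and we may take it nonnegative. Its Lagrange multiplier is positive, so a dilation turns it into a positive solution of Eq. (3).

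Minimality makes $\mathcal L_+$ nonnegative on a hyperplane. On the other hand, by Eq. (4), the restriction of $f'$ to any component of $\{f'<0\}$ is a negative direction of $\mathcal L_+$. There is therefore only one such component. ∎

### C. The asymptotic vortex profile

Let $\Lambda=\max\rho$.

**Lemma 2.** *Any sequence of ring profiles with $m\to\infty$, along which $\Omega$ may vary, has a subsequence of one of two types.*

**(N) Narrow rings.** *Here $\Lambda\to\lambda<3/4$, and $\delta$ stays away from zero. Replace $f(r)$ by $\Lambda^{-1/2}f(\Lambda^{-1/2}r)$, keeping the same symbols. This divides all frequencies by $\Lambda$ and multiplies the quintic term by $\Lambda$. Then $\Omega$, $\Omega^*$ and $\mu$ have positive limits, $m^2/R^2\sim\mu$, and $f(R+x)$ converges to the limiting soliton $p(x)$. In this case we put $a=b=R$.*

**(F) Flat-top rings.** *Here $\Lambda\to3/4$ and $\delta\to0$. Let $a<R<b$ be points where $\rho=3/8$, and let $w=b-a$. Then $f(a+x)\to K(x)$, $f(b+x)\to K(-x)$, and*
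$$\delta w\to s,\qquad m^2/(ab)\sim\delta .\tag{5}$$

*In both cases, convergence is in $C^2_{\rm loc}$. Put $d=\operatorname{dist}(r,\{a,b\})$. For a fixed $x_0$ we have $\rho\le V/6$ outside $[a-x_0,b+x_0]$, and*
$$f+|f'|\lesssim e^{-cd}\min(1,r/a)^6\quad\text{outside }[a,b].\tag{6}$$
*In case (F), on $[a,b]$,*
$$|f'|+|f''|\lesssim e^{-cd}+m^2/r^3,\qquad |\rho-\tfrac34|\lesssim e^{-cd}+\delta+m^2/r^2 .\tag{7}$$

*Proof. Step 1: the tails.* At the maximum, $V(R)\le\Lambda-\Lambda^2$. Hence $\Omega<\Lambda<1$ and $R>m/\sqrt\Lambda$. Put $Z=rf'/f$, $Y=r\sqrt V$ and $\tau=\ln r$. Then
$$Z_\tau=Y^2-r^2(\rho-\rho^2)-Z^2,\qquad 0\le Y_\tau\le Y,\qquad Y\ge m,$$
and $Z,Y\to m$ as $r\to0$. For $m\ge3$ this gives three bounds.

- (a) $f'\le\sqrt Vf$ everywhere. Indeed, if $Z>Y$ at a point, then $Z-Y$ increases as $r$ decreases, which is impossible.
- (b) If $\rho\le V/2$ on $(0,r]$, then $f'\ge\frac12\sqrt Vf$ there. Indeed, where $Z=Y/2$ we have $Z_\tau\ge Y^2/4>Y_\tau/2$.
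- (c) If $r\ge R$ and $\rho\le V/2$ on $[r,2r]$, then $f'\le-\frac12\sqrt Vf$ at $r$. Otherwise $Z$ grows at rate at least $Y(r)^2/4$, and becomes positive within a $\tau$-interval of length $2/m<\ln2$.

*Step 2: the first integral.* The function $E=f'^2-V\rho+\rho^2/2-\rho^3/3$ vanishes at $0$ and at $\infty$. It satisfies
$$E'=2(m^2\rho/r^3-f'^2/r),\qquad (r^2E)'=2r(\delta\rho-W).$$
Consequently
$$I\equiv\int\frac{f'^2}r\,dr=m^2\int\frac\rho{r^3}\,dr,\qquad \delta\int\rho\,r\,dr=\int W\,r\,dr,\qquad |E|\le2I.\tag{8}$$

Let $r_1=m/\sqrt{2\Lambda}$. For $r\le r_1$, (a) and (b) give $\rho\le\Lambda(r/r_1)^m$ and $f'^2\le\frac32m^2\rho/r^2$. For $r\ge r_1$, the definition of $E$ gives $f'^2\le2I+3\Lambda^2$. The total variation of $f$ is $2\sqrt\Lambda$, so
$$I\le\frac{3\Lambda^2}{m-2}+\frac{2\sqrt2\,\Lambda}{m}\sqrt{2I+3\Lambda^2}.$$
Thus $|E|\le 2I\lesssim\Lambda^2/m$. Evaluating $E$ at $R$ yields
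$$V(R)=\Lambda/2-\Lambda^2/3+O(\Lambda/m).$$
Together with $V(R)\le\Lambda-\Lambda^2$, this gives $\limsup\Lambda\le3/4$. Pass to a subsequence with $\Lambda\to\lambda$.

*Step 3: $\lambda<3/4$.* Since $\Omega<V(R)$, $\delta$ stays away from zero. After rescaling, $R>m$ and $V(R)\to v=1/2-\lambda/3$. Hence $f(R+x)$ converges to the solution of $p''=vp-p^3+\lambda p^5$ with $p(0)=1$, $p'(0)=0$. It obeys $p'^2=p^2(1-p^2)(v-\lambda p^2/3)$ with $v>\lambda/3$, so it is a soliton.

Choose $x_0$ with $p(x_0)^2<v/64$. Monotonicity and (a)–(c) give exponential decay of $f$ on $(0,R-x_0]$ and on $[R+x_0,2R]$. Multiply the first identity in (8) by $R$. The region $r>2R$ contributes at most a constant times $f(2R)+R\rho(2R)$, which tends to zero. We obtain $m^2/R^2\to T/N$, and therefore $\Omega\to v-T/N$. This limit is positive, because $vN-T=\int(p^4/2-\lambda p^6/3)\,dx>0$.

Since $G'>1/2$, it follows that $\Omega^*\to v$. After enlarging $x_0$, (c) applies to all $r\ge R+x_0$. The bound (6) for $f$ now follows from (b) and (c). For $f'$ it follows from (a) and from $rf'=-\int_r^\infty(V-\rho+\rho^2)f\,r\,dr$.

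*Step 4: $\lambda=3/4$.* Now $f(R+x)\to\sqrt3/2$, so $R-a$ and $b-R$ tend to infinity. Step 2 gives $a\ge r_1/2$, so $V(a)$ and $V(b)$ are bounded. The limits of $f(a+x)$ and $f(b+x)$ are bounded monotone solutions with $E=0$. Each connects to a nonzero equilibrium with $E=0$. This forces $V(a),V(b)\to3/16$ and identifies the limits as kinks.

The decay for $r<a$ and the bounded variation of $f$ give $I\lesssim1/a$. Also, (8) gives $I\ge\frac3{16}m^2(a^{-2}-b^{-2})$. Hence $m^2/a^2\lesssim1/a+1/w\to0$, and so $\delta\to0$. Bound (6) follows as in Step 3.

On $[a+x_0,b-x_0]$ the potential of $\mathcal L_+$ exceeds $1/2$. Apply the maximum principle to Eq. (4), with barriers $e^{-c(r-a)}$, $e^{-c(b-r)}$ and $m^2/r^3$. This bounds $f'$ as in (7), and interior estimates then bound $f''$. The bound on $\rho$ follows from Eq. (3), since
$$V-\rho+\rho^2=m^2/r^2-\delta+(\rho-\tfrac14)(\rho-\tfrac34).$$

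The first identity in (8) now reads $\frac38s(a^{-1}+b^{-1})\sim\frac38m^2(a^{-2}-b^{-2})$. That is, $m^2w/(ab)\to s$. In the second identity, the plateau contributes
$$O\!\left(\delta^2(b^2-a^2)+m^4(a^{-2}-b^{-2})\right)=o\!\left(\delta(b^2-a^2)\right)+o(a)$$
to $\int Wr\,dr$. Thus $\frac38\delta(b^2-a^2)\sim\frac38s(a+b)$, which proves (5). ∎

In particular, the variational radius $m/\sqrt{\Omega^*-G(\Omega^*)}$ of Ref. [7] is asymptotic to $\sqrt{ab}$ in both cases.

## III. The Azimuthal Modulational Stability: Low Harmonics

### A. The dispersion relation

We perturb the vortex as
$$\Psi=e^{i(m\theta+\Omega t)}\left[f+\psi_+e^{i(k\theta-\omega t)}+\overline{\psi_-e^{i(k\theta-\omega t)}}\right].$$
For $u=\psi_++\psi_-$ and $v=\psi_+-\psi_-$, the linearized equations are
$$Au+Dv=0,\qquad Bv+Du=0,\tag{9}$$
where
$$A=\mathcal L_++k^2/r^2,\qquad B=A+2\rho-4\rho^2,\qquad D=2mk/r^2-\omega .$$
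An eigenvalue with $\operatorname{Im}\omega>0$ is unstable.

Define $\ell>0$ by $2\sinh(\ell/2)=s/(m\sqrt\delta)$. With $n=(k^2-1)/2$, put
$$\alpha_a=1+n(1-e^{-\ell}),\qquad \alpha_b=-1+n(e^\ell-1),$$
$$g_a=k-(k+\nu)e^{-\ell},\qquad g_b=k-(k+\nu)e^{\ell},$$
$$Q_\ell(\nu)=g_a^2g_b^2-k\coth(k\ell)\,(\alpha_ag_b^2+\alpha_bg_a^2)+k^2\alpha_a\alpha_b .$$
This monic quartic extends continuously to $\ell=0$, where
$$Q_0=\nu^4-(k^2+3)\nu^2-4k\nu-k^2 .$$
The dispersion relation is
$$Q(\nu)\equiv Q_\ell(\nu)+\Gamma\left[(k^2+1)\nu^2+4k\nu-k^2(k^2-3)\right]=0.\tag{10}$$

**Theorem 1.** *Fix $k\ge2$ and $c_*,M>0$, and write $\omega=(2\mu/m)(k+\nu)$. As $m\to\infty$, the following holds uniformly over ring vortices with $m^2\delta\ge c_*$. Each root of $Q$ lies within $o(1)$ of an eigenvalue $\nu$ of (9). Each eigenvalue with $|\nu|\le M$ lies within $o(1)$ of a root of $Q$.*

The proof occupies Secs. III B–D. It suffices to treat the two types of sequence in Lemma 2, and we may assume that $\ell$ and $\Gamma$ converge. In case (N), $\ell\to0$, and the rescaling leaves $\nu$ unchanged. In case (F), $\Gamma\to0$, and (5) gives $\ln(b/a)\sim\ell$.

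In both cases $m^2/(ab)\sim\mu$. We may therefore take
$$\omega=\frac{2m}{ab}(k+\nu),$$
and, in case (F), $\ell=\ln(b/a)$. All estimates below are uniform for bounded $\nu$.

### B. Reduction to two modes

Let $X$ be the space with norm $\|u\|_X^2=\int(|u'|^2+V|u|^2)\,r\,dr$, and let $\langle u,v\rangle=\int uv\,r\,dr$. Square brackets denote the form associated with an operator. For $v=f\varphi\in X$, Eq. (3) gives
$$\langle Bv,\bar v\rangle=\|\varphi\|^2\equiv\int\rho\left(|\varphi'|^2+k^2|\varphi|^2/r^2\right)r\,dr .$$
Thus $B$ is invertible, and (9) is equivalent to $P(\nu)u=0$ with
$$P=A-DB^{-1}D .$$
We use the dual norm $\|h\|_*=\sup_\varphi|\langle h,f\varphi\rangle|/\|\varphi\|$.

Let $\tilde\varphi$ equal $\varphi-\varphi(a)$ for $r<a$, zero on $[a,b]$, and $\varphi-\varphi(b)$ for $r>b$. Then
$$\int V\rho|\tilde\varphi|^2\,r\,dr\lesssim\|\varphi\|^2 .\tag{11}$$
To see this, note that the form of $B-k^2/r^2$ on $f\tilde\varphi$ equals $\int\rho|\tilde\varphi'|^2r\,dr$. Its potential exceeds $V/2$ outside $[a-x_0,b+x_0]$. On the two remaining intervals of length $x_0$ we have $\rho\asymp1$, so the elementary Poincaré inequality applies.

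Since $|D|/V\le2k/m+|\omega|/\Omega\to0$, (11) implies
$$|\langle Du,f\tilde\varphi\rangle|=o(1)\|u\|_X\|\varphi\| .\tag{12}$$

In each case we will split $X=\operatorname{span}(e_1,e_2)\oplus X_1$ so that the following hold:

1. $A[u]\gtrsim\|u\|_X^2$ for real $u\in X_1$.
2. $|A[e_j,u]|+\|Du\|_*=o(1)\|u\|_X$ for $u\in X_1$.
3. $A[e_i,e_j]$ and $\|De_j\|_*$ are bounded.

Then $P$ is uniformly invertible on $X_1$. Its Schur complement is a $2\times2$ matrix, holomorphic in $\nu$, equal to $P[e_i,e_j]+o(1)$. By Hurwitz's theorem, it remains only to show that $\det P[e_i,e_j]$ is a fixed nonzero multiple of $Q$, up to $o(1)$.

The space $X_1$ will be $\{f,f'\}^\perp$ in case (N). In case (F) it will be $\{\chi_af',\chi_bf'\}^\perp$, with cutoffs $\chi_a,\chi_b$ separating the two kinks.

Property 1 has the same proof in both cases. Suppose that $\|u\|_X=1$ and $\limsup A[u]\le0$. Take weak limits of $\sqrt a\,u(a+x)$ and $\sqrt b\,u(b+x)$. They are orthogonal to $p,p'$ in case (N), and to the corresponding kink derivatives in case (F). Outside fixed neighborhoods of $a$ and $b$, the potential of $A$ exceeds $cV$. Lower semicontinuity and the positivity stated in Sec. II A force the limits to vanish. Local compactness then gives $A[u]\ge c-o(1)$, a contradiction.

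### C. Narrow rings

Take
$$e_1=\sqrt R\,f',\qquad e_2=\zeta(r-R)/\sqrt R .$$
Here $\zeta=(N/N')\,\partial p/\partial\Omega^*$ is formed from the limiting soliton and cut off smoothly to $|x|<R/2$. Before the cutoff, $L_+\zeta=-(N/N')p$ and $\int p\zeta\,dx=N/2$. It follows that $e_1,e_2$ span a complement of $X_1$.

By (4) and (6), in $L^2(r\,dr)$,
$$Ae_1=2\mu f/\sqrt R+o(1),\qquad Ae_2=-(N/N')f/\sqrt R+o(1).$$
This proves the first half of property 2. Equations (4) and (8) also give the exact relation $A[e_1]=(k^2+1)RI$. Hence
$$A[\xi_1e_1+\xi_2e_2]=T\left[(k^2+1)\xi_1^2+2\xi_1\xi_2-\Gamma\xi_2^2\right]+o(1).$$

Put $\varphi_0=\varphi(R)/\sqrt R$. By (11),
$$\|\varphi\|^2=(1+o(1))\left(k^2N|\varphi_0|^2+\int\rho|\varphi'|^2r\,dr\right).\tag{13}$$
Near the ring, $D=-2m\nu/R^2+O(|r-R|/R^2)$, and the tails are controlled by (6). Together with (12), this gives $\|Du\|_*=o(1)\|u\|_X$ whenever $u\perp f$. It also gives
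$$\langle De_2,f\varphi\rangle=-\sqrt\mu\,\nu N\varphi_0+o(\|\varphi\|).$$
For $e_1$ we integrate by parts and use $(rD)'=-2mk/r^2-\omega$:
$$\langle De_1,f\varphi\rangle=-\frac{\sqrt R}2\int\rho\,(rD\varphi)'dr=\sqrt\mu\left[(2k+\nu)N\varphi_0+\frac\nu{\sqrt R}\int\rho\varphi'r\,dr\right]+o(\|\varphi\|).$$

Computing the dual form of (13), and using $\mu N=T$, we find
$$\frac{P[\xi_1e_1+\xi_2e_2]}T=(k^2+1-\nu^2)\xi_1^2+2\xi_1\xi_2-\Gamma\xi_2^2-\frac{[(2k+\nu)\xi_1-\nu\xi_2]^2}{k^2}+o(1).\tag{14}$$
The determinant of this form is $k^{-2}$ times the polynomial (10) at $\ell=0$. This proves Theorem 1 in case (N).

### D. Flat-top rings

Here $\ell$ is bounded, so
$$b\asymp a,\qquad \ell\asymp w/a,\qquad m^2/a^2\asymp1/w\to0 .$$
We allow $\ell\to0$ at any rate.

Choose smooth $\chi_a+\chi_b=1$, with $\chi_a=1$ for $r\le a+w/3$ and $\chi_a=0$ for $r\ge b-w/3$. Require $|\chi_a^{(j)}|\lesssim w^{-j}$. The two modes are
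$$e=\xi f',\qquad \xi=(ay_a\chi_a+by_b\chi_b)/m .$$
The basis $e_1,e_2$ is the one associated with the coordinates
$$\left(\sqrt\ell\,y_a,\ (y_b-y_a)/\sqrt\ell\right).$$
This change of coordinates has determinant 1. Assume from now on that these coordinates are bounded. Then
$$|y_a|+|y_b|\lesssim\ell^{-1/2},\qquad |y_b-y_a|\lesssim\ell^{1/2},\qquad |\xi|\lesssim\sqrt a,\qquad |\xi'|+|\xi''|\lesssim a^{-1/2}.$$

*The form $A$.* Equation (4) gives
$$Ae=\xi\left[(k^2-1)f'/r^2+2m^2f/r^3\right]-2\xi'f''-(\xi''+\xi'/r)f' .$$
On the support of $\xi'$, (7) gives $|f'|+|f''|\lesssim e^{-cw}+1/(aw)$. Hence $\|Ae\|^2_{L^2(r\,dr)}\lesssim1/w$, which proves the first half of property 2. With $\eta=m\xi/r$, integration by parts yields
$$A[e]=\int f'^2\xi'^2r\,dr+(k^2-1)\int\frac{f'^2\xi^2}r\,dr+\int\rho'\eta^2dr .\tag{15}$$

The first term is $o(1)$. By (5), the second is
$$\tfrac34n\left[(1-e^{-\ell})y_a^2+(e^\ell-1)y_b^2\right]+o(1).$$

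For the third term, put $g=r^2D/(2m)$, so that $g(a)=g_a$ and $g(b)=g_b$. On the support of $\chi_j$, where $j=a,b$,
$$|\eta^2-y_j^2|\lesssim d/w,\qquad |g\eta-g_jy_j|\lesssim\sqrt\ell\,d/w .\tag{16}$$
In the tails these bounds carry factors at most $(a/r)^2$ or $(r/b)^2$, which (6) absorbs. By (6) and (7),
$$\int|\rho'|\left(\sqrt{d/w}+d/w\right)dr\lesssim w^{-1/2}+a^{-1}\to0.\tag{17}$$
Moreover, we have the exact equality
$$\int\chi_a\rho'dr=-\int\chi_b\rho'dr\equiv\rho_*,\qquad \rho_*\to\tfrac34 .$$
The third term of (15) is therefore $\rho_*(y_a^2-y_b^2)+o(1)$. Since $y_a^2-y_b^2$ is bounded,
$$A[e]=\tfrac34(\alpha_ay_a^2+\alpha_by_b^2)+o(1).\tag{18}$$

*The coupling.* Since $\rho\ge3/8$ on $[a,b]$, for $r,r'\in[a,b]$ we have
$$|\varphi(r)|\lesssim\ell^{-1/2}\|\varphi\|,\qquad |\varphi(r)-\varphi(r')|\lesssim\left(\ell|r-r'|/w\right)^{1/2}\|\varphi\| .\tag{19}$$
For any $u\in X$, the interval $[a,b]$ contributes $O(m/a)\|u\|_X\|\varphi\|$ to $\langle Du,f\varphi\rangle$. In the tails, $\tilde\varphi$ is controlled by (12). The constants $\varphi(a),\varphi(b)$ contribute $O(m/(a\sqrt w))\|u\|_X\|\varphi\|$. This completes property 2.

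Next, $\langle De,f\varphi\rangle=\int\rho'g\eta\varphi\,dr$. Insert $1=\chi_a+\chi_b$. In the term with $\chi_j$, first replace $\varphi$ by $\varphi(j)$. On $[a,b]$ the error is $o(\|\varphi\|)$, by (17) and (19). In the tails it is $O((a\ell)^{-1/2})\|\varphi\|=o(\|\varphi\|)$, by (11) and the Cauchy–Schwarz inequality.

Then replace $g\eta$ by $g_jy_j$, using (16), (17) and (19). The result is
$$\langle De,f\varphi\rangle=\rho_*\left[g_ay_a\varphi(a)-g_by_b\varphi(b)\right]+o(\|\varphi\|).\tag{20}$$
This functional is bounded, by (19) and $g_ay_a-g_by_b=O(\sqrt\ell)$. Thus property 3 holds.

*The inverse of $B$.* Put $C=\coth k\ell$ and $S=1/\sinh k\ell$. We claim that, uniformly in the boundary values,
$$\min_{\varphi(a)=z_a,\ \varphi(b)=z_b}\|\varphi\|^2\sim\tfrac34k\left[C(|z_a|^2+|z_b|^2)-2S\operatorname{Re}z_a\bar z_b\right].\tag{21}$$
Let $\varphi_h$ be the combination of $r^{\pm k}$ with these boundary values, and let $H=(|\varphi_h'|^2+k^2|\varphi_h|^2/r^2)r$. The right side of (21) equals $\frac34\int_a^bH\,dr$, and is comparable to $\ell|z_a|^2+|z_b-z_a|^2/\ell$.

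The function $H$ is bounded by a constant times its mean on $[a,b]$, while the mean of $|\rho-3/4|$ tends to zero. Hence
$$\int_a^b\rho^{\pm1}H\,dr\sim(3/4)^{\pm1}\int_a^bH\,dr .$$
Extending $\varphi_h$ by constants costs $O((|z_a|^2+|z_b|^2)/a)$, which is negligible because $a\ell\to\infty$. This gives the upper bound in (21). For the lower bound, Green's formula and the Cauchy–Schwarz inequality give $\int_a^bH\,dr\le\|\varphi\|(\int_a^bH/\rho\,dr)^{1/2}$.

Combining (18), (20) and (21), and using $C^2-S^2=1$, we obtain
$$\tfrac43P[e]=\alpha_ay_a^2+\alpha_by_b^2-\frac1k\left[C(g_a^2y_a^2+g_b^2y_b^2)-2Sg_ag_by_ay_b\right]+o(1).$$
The determinant of this form is $Q_\ell/k^2$. The entries in the basis $e_1,e_2$ are bounded, so the errors change it by $o(1)$. Theorem 1 is proved. ∎

### E. The instability border

The coefficient $\alpha_b$ is negative precisely when
$$\ell<\ell_k\equiv\ln\frac{k^2+1}{k^2-1},\qquad\text{that is,}\qquad m^2\delta>s^2n(n+1)=\frac{3(k^4-1)}{256}.$$

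**Lemma 3.** *Let $k\ge2$. The polynomial $Q$ has nonreal roots if $\ell=0$ and $\Gamma\ge0$, and also if $\Gamma=0$ and $0<\ell<\ell_k$.*

*Proof.* For $\ell=0$,
$$Q=(\nu+k)(\nu^3-k\nu^2+b_1\nu-b_0),\qquad b_1=\Gamma(k^2+1)-3,\qquad b_0=k[1+\Gamma(k^2-3)].$$
If the cubic had only real roots, Newton's inequalities would give $3b_1\le k^2$ and $b_1^2\ge3kb_0$. If $b_1\le0$, then $b_1^2\le9<3kb_0$. If $b_1>0$, then
$$b_1^2<\tfrac13k^2\Gamma(k^2+1)\le3k^2\Gamma(k^2-3)<3kb_0 .$$
Both cases are contradictory.

Now let $\Gamma=0$ and $0<\ell<\ell_k$. Put $q=e^{-\ell}\in(3/5,1)$, $\beta=-\alpha_b>0$, $h=k(1-q^2)$ and $U=hC/2$. Since $k^2\ell\le k^2/n\le8/3$,
$$U=k\ell\coth(k\ell)\,\frac{1-e^{-2\ell}}{2\ell}\le\frac{1+k^2\ell^2/3}{1+\ell}\le1 .$$
In the variable $z=g_b$ we have $g_a=h+q^2z$. Thus $Q_\ell=c_0+c_1z+c_2z^2+\cdots$, with
$$c_0=-k^2\beta\left[\alpha_a-2U(1-q^2)\right],\qquad c_1=4kUq^2\beta,$$
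$$c_2=-2U\left[1+q^2+n(1-q+q^2)-h/C\right].$$

Because $n\ge3/2$ and $U\le1$,
$$\alpha_a-2U(1-q^2)\ge\tfrac12-\tfrac32q+2q^2\ge\tfrac52q-\tfrac32\ge q\beta .$$
In $c_2$, replace $h/C$ by the larger quantity $h$. The resulting bracket increases with $k$, so it is at least its value at $k=2$:
$$\tfrac12-\tfrac32q+\tfrac92q^2=3q^3+\tfrac12+\tfrac32q(1-q)(2q-1)>3q^3 .$$
Therefore
$$\tfrac83c_0c_2>16k^2Uq^4\beta^2\ge c_1^2 .$$
This violates Newton's inequality $c_1^2\ge\frac83c_0c_2$ for a quartic with only real roots. ∎

**Theorem 2.** *For each $k\ge2$ and $\varepsilon>0$, there are $m_0$ and $c>0$ with the following property. Every ring vortex with $m\ge m_0$ and*
$$0<\Omega\le\frac3{16}-\frac1{m^2}\left[\frac{3(k^4-1)}{256}+\varepsilon\right]$$
*has an eigenvalue in harmonic $k$ with $\operatorname{Im}\omega\ge c\mu/m$. It is orbitally unstable in $H^1(\mathbb R^2)$, modulo phase rotations and translations.*

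*Proof.* If the first assertion failed, there would be a sequence of such vortices with $m\to\infty$ and no eigenvalue with $\operatorname{Im}\nu$ bounded below by a positive constant. Along a subsequence, $(\ell,\Gamma)$ converges to a point covered by Lemma 3. Theorem 1 then supplies such eigenvalues, a contradiction.

For the second assertion we use the theorem of Georgiev and Ohta [11]. It covers nonlinearities that are sums of two $H^1$-subcritical powers, and complex $H^1$ standing waves of positive frequency. It states that an unstable eigenvalue implies orbital instability. ∎

The choice $k=2$ gives the band (2).

## IV. The Azimuthal Modulational Stability: High Harmonics

We now fix $\Omega$. Only case (N) can occur, no rescaling is needed, and $R\sim m/\sqrt\mu$. As in Ref. [8], we compare the ring with the transverse stability problem for the line soliton [12],
$$(L_++\kappa^2)u=\varpi v,\qquad (L_-+\kappa^2)v=\varpi u .\tag{22}$$
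Let $\sigma(\kappa)$ be its largest growth rate, with $\sigma(\infty)=0$. Section II A gives $\sigma(0)=0$. For $\kappa>0$ the operator $L_-+\kappa^2$ is positive, so $\varpi^2$ is real and
$$\sigma(\kappa)^2=\max\left\{0,\ \sup_u\frac{-(u,(L_++\kappa^2)u)}{(u,(L_-+\kappa^2)^{-1}u)}\right\}.\tag{23}$$
Here $(\cdot,\cdot)$ is the inner product of $L^2(\mathbb R)$. Thus $\sigma>0$ exactly for $0<\kappa<\kappa_c$, where $-\kappa_c^2$ is the negative eigenvalue of $L_+$.

Let $\gamma_{m,k}$ be the largest growth rate of the vortex in harmonic $k\ge0$, or zero if that harmonic has no unstable eigenvalue. Negative $k$ gives the same rates.

**Theorem 3.** *Fix $\Omega\in(0,3/16)$. If $m\to\infty$ and $\sqrt\mu\,k/m\to\kappa\in[0,\infty]$, then $\gamma_{m,k}\to\sigma(\kappa)$. Consequently,*
$$\sup_k\gamma_{m,k}\to\sup_\kappa\sigma(\kappa)>0 .$$
*If $k_{\max}$ is a fastest growing harmonic, every limit point of $\sqrt\mu\,k_{\max}/m$ maximizes $\sigma$.*

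*Proof.* Put $\varpi=\omega-2mk/R^2$ and
$$h_\pm=-\partial_r^2-r^{-1}\partial_r+\Omega+\frac{(m\pm k)^2}{r^2}\mp\frac{2mk}{R^2}.$$
The linearized problem is
$$(h_\pm\mp\varpi)\psi_\pm=\rho\left[(2-3\rho)\psi_\pm+(1-2\rho)\psi_\mp\right].\tag{24}$$

Suppose $\operatorname{Im}\omega\ge\epsilon>0$. Multiply (24) by $\bar\psi_\pm$ and integrate. The imaginary parts show that the two $L^2$ norms are equal, and we normalize them to 1. They also give
$$\epsilon\le\operatorname{Im}\omega\le\int\rho\,|1-2\rho|\,|\psi_+\psi_-|\,r\,dr .$$
By (6), a fixed fraction of the norm of $\psi_+$ lies within a bounded distance of $R$.

In the sum of the real parts, the terms containing $\omega$ cancel. This bounds $\int(|\psi_\pm'|^2+(m\pm k)^2|\psi_\pm|^2/r^2)\,r\,dr$, and hence bounds $k/R$. The real part of the first equation then bounds $\operatorname{Re}\omega$. This settles $\kappa=\infty$. For finite $\kappa$, it confines the eigenvalues with $\operatorname{Im}\varpi\ge\epsilon$ to a compact set.

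For $\operatorname{Im}\varpi>0$, Eq. (24) has a nonzero solution exactly when $1-\mathcal K_m(\varpi)$ has a kernel. Here
$$\mathcal K_m=f\begin{pmatrix}(h_+-\varpi)^{-1}&0\\0&(h_-+\varpi)^{-1}\end{pmatrix}f\begin{pmatrix}2-3\rho&1-2\rho\\1-2\rho&2-3\rho\end{pmatrix}.$$
Embed $L^2(r\,dr)$ in $L^2(\mathbb R)$ by $\psi\mapsto\sqrt{R+x}\,\psi(R+x)$, extended by zero. On compactly supported smooth functions, $h_\pm\to-\partial_x^2+\Omega^*+\kappa^2$. Hence the resolvents and their adjoints converge strongly.

The resolvents are uniformly bounded from $L^2$ to $H^1_{\rm loc}$, and $f(R+x)\to p(x)$ with uniform decay. By Rellich's theorem, $\mathcal K_m$ converges in operator norm, locally uniformly in $\varpi$. Its limit is the corresponding compact operator for (22).

The operator Rouché theorem [13] now applies: under locally uniform norm convergence of holomorphic compact families, isolated points where $1-\mathcal K$ is noninvertible persist, and no others appear. Thus $\gamma_{m,k}\to\sigma(\kappa)$. The remaining assertions follow by taking subsequences. ∎

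## V. Comparison with Earlier Predictions

Inserting the trial function $u=p$ into (23) gives
$$\sigma(\kappa)^2\ge\kappa^2(\kappa_0^2-\kappa^2),\qquad \kappa_0^2=\frac2N\int(p^4-2p^6)\,dx .$$
The right side is the square of the frozen-profile growth rate of Ref. [7], in the limit of large charge. The inequality is strict for $0<\kappa<\kappa_c$, because $L_+p$ is not proportional to $p$. The value $\Omega\approx0.1443$ found there is the point where $\kappa_0^2$ changes sign. The true cutoff $\kappa_c$ remains positive up to $\Omega=3/16$.

Equation (14) also shows what a frozen profile omits. Its off-diagonal entry is $(k+\nu)^2/k^2$, which is nonzero at nonreal roots. Hence $\xi_1\ne0$, and at fixed $\Omega$ the unstable low harmonics have $u$ proportional to $f'$ to leading order. They bend the ring rather than only modulate its amplitude.

This instability survives for thin flat-top rings. When $m^{-2}\ll\delta\ll1$, Eq. (10) reduces to
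$$(\nu+k)(\nu^3-k\nu^2-3\nu-k)=0 .$$
The growth rate in harmonic $k=2$ is then asymptotic to about $1.10\,\delta/m$.

At $\ell=\ell_k$ the polynomial $Q_\ell$ acquires the factor $g_b^2$, and its nonreal roots merge on the real axis. For $k=2$ this happens when the ratio of the radii is $a/b=3/5$. Table I compares the resulting border with published values.

| $m$ | $3/16-45/(256m^2)$ | Evans function [4] | Simulations [7] | Variational [7] |
|---|---|---|---|---|
| 2 | 0.1436 | 0.1619 | 0.162 | 0.1434 |
| 3 | 0.1680 | 0.1700 | 0.171 | 0.1439 |
| 4 | 0.1765 | 0.1769 | (0.178) | 0.1441 |
| 5 | 0.1805 | 0.1806 | (0.18) | 0.1442 |

*Table I. The asymptotic instability border and the values of $\Omega_{\rm st}(m)$ collected in Ref. [7]. Parentheses mark values reported there as less certain. Theorem 2 is not asserted for these small charges.*

## VI. Conclusions

We have proved that single-ring vortices of large charge in the CQNLS equation are unstable in the entire band (2). A single quartic gives their low-harmonic eigenvalues, from the nearly cubic limit to thick flat-top annuli. At fixed frequency, the fastest growth is determined by the line soliton. These results rule out the charge-independent stability interval predicted by the frozen-profile approximation. They also give a rigorous upper bound of order $m^{-2}$ for the stability window observed in Ref. [4].

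The threshold charge $m_0$ comes from compactness arguments and is not explicit. We have not proved stability above the border, nor treated profiles with several radial maxima. Table I suggests that the instability in the band (2) already holds at small charges, and proving this would be a natural next step.
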